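\documentclass[journal,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}_q}
\newcommand{\gs}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\RE}{\mathrm{RE}}
\newcommand{\EXT}{\mathrm{EXT}}
\newcommand{\up}{\operatorname{up}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\begin{document}

\title{Enumerative Coding for the Grassmannian\\ by Shifts and Additions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Silberstein and Etzion ordered the $k$-dimensional subspaces of
$\F_q^n$ by their extended representations. Using fast integer
multiplication, they showed that a subspace and its index can be
computed from each other in $O(nk(n-k)\log n\log\log n)$ digit
operations. We give a short elementary proof for the same order, with
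the smaller bound $O(nk(n-k))$. Once the index is divided by the
number of subspaces, encoding and decoding are the two ways of solving
one linear equation whose coefficients have the form $q^a-1$. Shifts,
additions, subtractions and comparisons then suffice. The identities
behind this equation also give a short proof of their bound for the
order based on Ferrers diagrams.
\end{abstract}

\section{Introduction}
\label{sec:intro}

For a prime power $q$, write $\cG(n,k)$ for the \emph{Grassmannian},
whose members are the subspaces of dimension $k$ in $\F_q^n$. With the
abbreviation $\br{a}=q^a-1$, its size is the Gaussian
coefficient~\cite{vLW}
\begin{equation}
\label{eq:gauss}
\gs{n}{k}=\gs{n}{n-k}=\prod_{j=1}^{k}\frac{\br{n-k+j}}{\br{j}} .
\end{equation}
For $k<0$ or $k>n$ the Grassmannian is empty and the coefficient is
zero.

The use of subspaces as codewords in network coding~\cite{KK} makes it
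desirable to number them efficiently. Given an order on $\cG(n,k)$,
the \emph{index} of a subspace is the number of its predecessors.
\emph{Decoding} computes the index from the subspace, and
\emph{encoding} computes the subspace from the index.

The main result of Silberstein and Etzion~\cite[Theorems 3--6]{SE}
concerns the order by extended representation. It gives a formula for
the index, and encoding and decoding in $O(nk(n-k)\log n\log\log n)$
digit operations. A second algorithm takes $O(n^2\min\{k,n-k\}^2)$
operations when $\min\{k,n-k\}$ is small. The proof evaluates Cover's
enumeration formula~\cite{Cover}, verifies the encoder by separate
inductions, and obtains the first bound from Sch\"onhage--Strassen
multiplication~\cite{SS}.

Later work also rests on fast multiplication. Let $M[\ell]$ be the
cost of multiplying $\ell$-digit integers. Medvedeva~\cite{Med} gave a
decoder of complexity $O(M[n^2]\log n)$; see the account
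in~\cite{Sch}. Schwartz~\cite{Sch} used a different order, a Gray
code, and for $2k\le n$ obtained encoding in $O(nM[nk])$ and decoding
in $O(M[nk]k\log k)$ operations.

We prove the result of~\cite{SE}, for the same order and in both
directions, with the single bound $O(nk(n-k))$. This implies both of
their bounds, although the decoders of~\cite{Med,Sch} remain faster in
suitable ranges. The only facts that we assume are~\eqref{eq:gauss}
and the existence and uniqueness of the reduced row echelon form. In
particular, no fast multiplication or division algorithm is needed.

The idea is to work with ratios of Gaussian coefficients instead of
the coefficients themselves. For $m\ge1$ and $0\le r\le m$,
equation~\eqref{eq:gauss} gives
\begin{equation}
\label{eq:ratios}
\begin{split}
\gs{m-1}{r}&=\frac{\br{m-r}}{\br{m}}\gs{m}{r},\\
\gs{m-1}{r-1}&=\frac{\br{r}}{\br{m}}\gs{m}{r},
\end{split}
\end{equation}
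and in base $q$ one can multiply or divide by $\br{a}$ in linear time.

The ingredients are known. Identities~\eqref{eq:ratios} are used
in~\cite{SE,Sch} to update Gaussian coefficients. Calabi and
Wilf~\cite{CW} used the recursive structure of echelon forms to select
a random subspace, and Wilf~\cite{Wilf} explained how such recursions
give indices. Replacing an index by a fraction of finite precision is
the idea of arithmetic coding~\cite{Ris}, which Ramabadran~\cite{Ram}
applied to constant weight words. Closest to our method is that of
Ryabko~\cite{Rya}, who performs exact enumerative coding with
normalized indices and one-sided approximations, by divide and conquer
and fast multiplication. What we add is the observation that, for the
Grassmannian, normalization removes every general multiplication and
division, together with one error invariant which proves both
directions.

Section~\ref{sec:rep} describes the representation of subspaces and
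the arithmetic. Section~\ref{sec:ext} proves the main result.
Section~\ref{sec:ferrers}, which is not needed for that proof, treats
the second order of~\cite{SE}. Section~\ref{sec:conc} concludes the
paper.

\section{Representation of Subspaces and Integers}
\label{sec:rep}

As in~\cite{SE}, field elements are identified with the digits
$0,\ldots,q-1$, integers are written in base $q$, and complexity is
the number of operations on digits. We write $\{x\}$ for the integer
whose digits are the entries of a vector $x$; in a column, the top
entry is the most significant.

A subspace $X\in\cG(m,r)$ is given by its $r\times m$ generator matrix
$\RE(X)$ in \emph{reduced row echelon form}: the first nonzero entry
of each row, its \emph{pivot}, is a one, the other entries in the
column of a pivot are zero, and lower rows have their pivots further
to the right. For $r=0$ the matrix has no rows, and its columns have
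value zero. The \emph{identifying vector} $v(X)$ is the binary row
which marks the pivot columns. Placing it on top of $\RE(X)$ gives the
\emph{extended representation} $\EXT(X)$.

For $m\ge1$ we split $X$ into a \emph{label} $d(X)\in\{0,\ldots,q^r\}$
and a subspace $X'$ of $\F_q^{m-1}$.
\begin{itemize}
\item If the rightmost column of $\RE(X)$ has no pivot, then
$d(X)<q^r$ is its value, and deleting it gives $\RE(X')$.
\item If it has a pivot, then $d(X)=q^r$. This pivot is the only
nonzero entry in the rightmost column and in the bottom row, and
deleting both gives $\RE(X')$.
\end{itemize}
The subspaces with a given label $d$ form \emph{block} $d$. Either
deletion can be undone on an arbitrary echelon form of the resulting
size. Thus $X\mapsto X'$ maps block $d$ bijectively onto $\cG(m-1,r)$
if $d<q^r$, and onto $\cG(m-1,r-1)$ if $d=q^r$.

For $X\in\cG(n,k)$ put $X^{(n)}=X$ and $X^{(m-1)}=(X^{(m)})'$. The
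$m$th column of $\RE(X)$ from the left is the rightmost column of
$\RE(X^{(m)})$, padded with zeroes below. So the labels and dimensions
of all the $X^{(m)}$ can be read directly from $\RE(X)$.

Our one arithmetic tool is the familiar rule for dividing by
$99\cdots9$.

\begin{lemma}
\label{lem:arith}
For $a\ge1$, a nonnegative $\ell$-digit integer can be multiplied by
$\br{a}$, or divided by $\br{a}$ with remainder, in $O(\ell+a)$ digit
operations.
\end{lemma}

\begin{IEEEproof}
Multiplication is a shift and a subtraction. For division, group the
digits in runs of length $a$ and perform long division in base
$Q=q^a$. If $\rho<Q-1$ is the current remainder and $b<Q$ is the next
group, then
\[
\rho Q+b=\rho(Q-1)+(\rho+b),\qquad \rho+b<2(Q-1).
\]
The next quotient group is therefore $\rho$ or $\rho+1$, and the next
remainder is, respectively, $\rho+b$ or $\rho+b-(Q-1)$. Each of the
$\lceil \ell/a\rceil$ steps costs $O(a)$.
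\end{IEEEproof}

\section{Coding Based on the Extended Representation}
\label{sec:ext}

We assume from now on that $0<k<n$, since otherwise there is only one
subspace, and we put
\[
N=\gs{n}{k},\qquad h=\min\{k,n-k\}.
\]
Note that $nh\le 2k(n-k)$, and that $N<q^{nh}$ by~\eqref{eq:gauss}.

\subsection{The Order and Its Index}

In the order of~\cite{SE}, $X<Y$ if, at the rightmost column where
$\EXT(X)$ and $\EXT(Y)$ differ, the column of $\EXT(X)$ has the
smaller value. Let $I(X)$ be the index of $X$ in its own Grassmannian.

\begin{theorem}
\label{thm:index}
If $X\in\cG(m,r)$ and $m\ge1$, then
\begin{equation}
\label{eq:rec}
I(X)=d(X)\gs{m-1}{r}+I(X'),
\end{equation}
and $d(X)$ is the largest integer $c\le q^r$ with
$c\gs{m-1}{r}\le I(X)$.
\end{theorem}

\begin{IEEEproof}
The rightmost column of $\EXT(X)$ has value $d(X)$ if it has no pivot,
and $q^r+1$ otherwise. So the blocks appear in the order of their
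labels. All blocks but the last have size $\gs{m-1}{r}$, and hence
block $c$ starts at index $c\gs{m-1}{r}$. The other columns of
$\EXT(X)$ are those of $\EXT(X')$, each with a zero appended if
$d(X)=q^r$. So each block is ordered by $X'$. Both claims follow.
\end{IEEEproof}

In the notation of~\cite{SE}, $v(X)=(v_n,\ldots,v_1)$,
$\RE(X)=(X_n,\ldots,X_1)$ and $w_j=v_1+\cdots+v_j$. The subspace
$X^{(n-j+1)}$ has dimension $k-w_{j-1}$ and label
\[
d_j=v_jq^{k-w_{j-1}}+(1-v_j)\{X_j\}/q^{w_{j-1}} .
\]
Iterating~\eqref{eq:rec} therefore gives their index formula
\begin{equation}
\label{eq:formula}
I(X)=\sum_{j=1}^{n}d_j\gs{n-j}{k-w_{j-1}} .
\end{equation}
Their Encoding Algorithm~A repeatedly selects the largest $c$ of
Theorem~\ref{thm:index} and subtracts $c\gs{m-1}{r}$ from the index,
so the theorem proves its correctness too.

\subsection{Enumerative Coding with a Normalized Index}

Applying~\eqref{eq:rec} directly would require multiplication and
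division by Gaussian coefficients. We work instead with an
approximation $y$ to $I(X)/\gs{m}{r}$, and measure its \emph{error} in
units of the index:
\[
\delta(y,X)=\gs{m}{r}\,y-I(X).
\]
For $X\in\cG(m,r)$ with label $d$, put
\begin{equation}
\label{eq:s}
s=\begin{cases} m-r & \text{if } d<q^r,\\ r & \text{if } d=q^r.\end{cases}
\end{equation}
Then $s\ge1$, since $\RE(X)$ has a column without a pivot in the first
case and a column with a pivot in the second.

\begin{lemma}
\label{lem:error}
Let $X\in\cG(m,r)$, $m\ge1$, have label $d$.
\begin{enumerate}
\item[(a)] We have $\delta(y,X)=\delta(y',X')$ whenever
\begin{equation}
\label{eq:key}
\br{m}\,y=\br{m-r}\,d+\br{s}\,y' .
\end{equation}
\item[(b)] If $0\le\delta(y,X)<1$, then $d$ is the largest integer
$c\le q^r$ with $\br{m-r}\,c\le\br{m}\,y$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Multiply by $\gs{m}{r}/\br{m}$ and apply~\eqref{eq:ratios}.
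Equation~\eqref{eq:key} becomes
$\gs{m}{r}y=d\gs{m-1}{r}+N'y'$, where $N'$ is the size of the
Grassmannian of $X'$. Subtracting~\eqref{eq:rec} gives (a). The
condition on $c$ in (b) becomes $c\gs{m-1}{r}\le I(X)+\delta(y,X)$. By
integrality, this is the condition in Theorem~\ref{thm:index}.
\end{IEEEproof}

The decoder solves~\eqref{eq:key} for $y$, and the encoder solves it
for $y'$. Both keep $L=n(h+1)$ digits after the point and round
upwards, by $\up(z)=q^{-L}\lceil q^Lz\rceil$.

\medskip
\noindent\emph{Decoding Algorithm} (input $X\in\cG(n,k)$):

\noindent Set $y=0$. For $m=1,\ldots,n$, take the values $r,d,s$ of
$X^{(m)}$ and set
\[
y\leftarrow\up\Bigl(\frac{\br{m-r}\,d+\br{s}\,y}{\br{m}}\Bigr).
\]
Output $\lfloor Ny\rfloor$.

\medskip
\noindent\emph{Encoding Algorithm} (input an integer $0\le i<N$):

\noindent Set $y=\up(i/N)$ and $r=k$. For $m=n,\ldots,1$:
\begin{itemize}
\item Let $d$ be the largest integer $c\le q^r$ with
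$\br{m-r}\,c\le\br{m}\,y$. Take $s$ from~\eqref{eq:s} and set
\[
y\leftarrow\up\Bigl(\frac{\br{m}\,y-\br{m-r}\,d}{\br{s}}\Bigr).
\]
\item Output the $m$th column from the left. If $d<q^r$, it consists
of the $r$ digits of $d$ followed by $k-r$ zeroes. Otherwise it is the
$r$th unit vector, and $r$ is then decreased by one.
\end{itemize}

\begin{theorem}
\label{thm:correct}
The decoder outputs $I(X)$. The encoder outputs $\RE(X)$ for the
subspace $X$ with $I(X)=i$.
\end{theorem}

\begin{IEEEproof}
The Grassmannian of $X^{(m-1)}$ is as large as one block in that of
$X^{(m)}$, so all these Grassmannians have size at most $N$. Hence one
rounding adds to the error a nonnegative amount smaller than
\[
Nq^{-L}<q^{-n}\le\frac{1}{n+1}.
\]
By Lemma~\ref{lem:error}(a), solving~\eqref{eq:key} does not change
the error.

The decoder starts with error zero at $X^{(0)}$ and rounds $n$ times.
It ends with $0\le Ny-I(X)<1$, as required.

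For the encoder, we claim that step $m$ starts with $r=\dim X^{(m)}$
and
\[
0\le\delta(y,X^{(m)})<\frac{n-m+1}{n+1}.
\]
This holds for $m=n$, since $i/N$ has error zero. If it holds for $m$,
then $d=d(X^{(m)})$ by Lemma~\ref{lem:error}(b). So the correct column
is written, and after one more rounding the claim holds for $m-1$.
\end{IEEEproof}

\begin{example}
Take $q=2$, $n=6$, $k=3$ and $i=928$, as in~\cite{SE}, so that
$N=1395$. If we leave out the rounding, the steps of the encoder start
with the following $r$ and $y$ and select the following labels.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
m&6&5&4&3&2&1\\ \hline
r&3&3&2&1&1&0\\
y&\frac{928}{1395}&\frac{153}{155}&\frac{33}{35}&\frac57&\frac23&0\\
d&5&8&4&1&2&0
\end{array}
\]
The pivots are in columns $5$, $4$ and $2$, where $d=2^r$, and
\[
\RE(X)=\begin{pmatrix}0&1&1&0&0&1\\0&0&0&1&0&0\\0&0&0&0&1&1\end{pmatrix}.
\]
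The decoder runs through the table from right to left.
\end{example}

\subsection{Complexity}

\begin{theorem}
\label{thm:main}
For the order by extended representation, encoding and decoding in
$\cG(n,k)$ each take $O(nk(n-k))$ digit operations, with no
precomputation.
\end{theorem}

\begin{IEEEproof}
Since the error stays in $[0,1)$, so does $y$. We store it as the
$L$-digit integer $q^Ly$. The encoder takes $d=q^r$ if
$\br{m-r}q^r\le\br{m}y$; otherwise $m>r$ and it takes
$d=\lfloor\br{m}y/\br{m-r}\rfloor$. Thus a step of either algorithm is
a bounded number of shifts, additions, subtractions, comparisons and
operations of Lemma~\ref{lem:arith}, on integers of $O(L)$ digits. It
costs $O(L)$.

By~\eqref{eq:gauss}, $N$ is a quotient of two products, each of $h$
factors $\br{a}$ with $1\le a\le n$. To find $\lfloor Ny\rfloor$ or
$\lceil q^Li/N\rceil$, perform the $h$ multiplications first and then
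the divisions one at a time. This is exact, because
$\lfloor\lfloor z/a\rfloor/b\rfloor=\lfloor z/(ab)\rfloor$ for
positive integers $a,b$, and likewise for ceilings. The integers again
have $O(L)$ digits, so the cost is $O(hL)$.

Reading or writing the matrix costs $O(nk)$. The total is $O(nL)$, and
$L\le2nh\le4k(n-k)$.
\end{IEEEproof}

Since $nk(n-k)\le n^2h$, Theorem~\ref{thm:main} implies both the bound
$O(nk(n-k)\log n\log\log n)$ and the bound $O(n^2h^2)$ of~\cite{SE}.

\section{Coding Based on Ferrers Diagrams}
\label{sec:ferrers}

Put $D=k(n-k)$. For a second order, encoding and decoding are shown
in~\cite[Theorems 9 and 10]{SE} to take $O(D^{5/2})$ digit operations.
That proof uses a three-dimensional table of partition numbers and an
estimate for the partition function. Identities~\eqref{eq:ratios} make
both unnecessary.

\subsection{The Order and Its Index}

Each zero of a binary vector $v$ contributes a column to the
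\emph{Ferrers diagram} of $v$, of height equal to the number of ones
to its left. The \emph{size} $|v|$ is the sum of these heights. An
echelon form with identifying vector $v$ has $|v|$ free entries, one
for each cell of the diagram. Read from right to left and from top to
bottom, they form a vector $x$.

Subspaces are ordered first by decreasing size, then by diagram, and
then by increasing $\{x\}$. Of two diagrams of equal size, the earlier
is the one which is taller at the rightmost column where they differ.
Equivalently, its vector has a zero at the rightmost position where
the two vectors differ.

Let $J(v)$ count the earlier vectors with the same length, weight and
size as $v$. Let $\alpha_u$ count all vectors of length $n$, weight
$k$ and size $u$. By the definition of the order, the subspace given
by $v$ and $x$ has index
\begin{equation}
\label{eq:ferrers}
\sum_{u=|v|+1}^{D}\alpha_uq^u+J(v)q^{|v|}+\{x\}.
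\end{equation}

\subsection{Enumerative Coding and Complexity}

\begin{theorem}
\label{thm:ferrers}
For the order by Ferrers diagrams, encoding and decoding each take
$O(nD^{3/2})$ digit operations. Since $n\le D+1$, this is
$O(D^{5/2})$.
\end{theorem}

\begin{IEEEproof}
Let $P_{m,r}(t)=\sum_v t^{|v|}$, summed over the vectors of length $m$
and weight $r$. Since $P_{m,r}(q)=\gs{m}{r}$ for every prime power
$q$, identities~\eqref{eq:ratios} hold for these polynomials, with
$t^a-1$ in place of $\br{a}$. Call one application of such an identity
a \emph{move}. We only need $r\le k$ and $m-r\le n-k$.

The relation $g=(t^a-1)f$ says that $g_u=f_{u-a}-f_u$ for all $u$. So
multiplication and exact division by $t^a-1$ each take $O(D)$
subtractions of coefficients. The coefficients have absolute value at
most $\binom{n}{h}\le(en/h)^h\le e^{2\sqrt{nh}}$, and hence have
$O(\sqrt D)$ digits. A move therefore costs $O(D^{3/2})$. In $k$ moves
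we pass from $P_{n-k,0}=1$ to $P_{n,k}$, whose coefficients are the
$\alpha_u$.

Among the vectors of length $m$, weight $r$ and size $u$, those ending
in zero come first. Their number $c$ is the coefficient of $t^{u-r}$
in $P_{m-1,r}$. So $v$ ends in one exactly when $J(v)\ge c$, and
deleting its last entry changes $(m,r,u,J)$ to
\[
\begin{cases}
(m-1,\,r,\,u-r,\,J) & \text{for a zero},\\
(m-1,\,r-1,\,u,\,J-c) & \text{for a one}.
\end{cases}
\]
The empty vector has $J=0$. A scan from the right, with at most two
moves per position, thus computes $J(v)$ from $v$, or $v$ from $|v|$
and $J(v)$. It costs $O(nD^{3/2})$.

To decode, add the terms of~\eqref{eq:ferrers}. To encode, subtract
$\alpha_uq^u$ from the index for $u=D,D-1,\ldots$ while the result
stays nonnegative. The first $u$ at which this fails is $|v|$, and
dividing what is left by $q^u$ gives quotient $J(v)$ and remainder
$\{x\}$. In either direction these are $O(D)$ additions, subtractions
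and shifts of integers with $O(D)$ digits, and $D^2\le nD^{3/2}$.
\end{IEEEproof}

\section{Conclusion}
\label{sec:conc}

Encoding and decoding for the order by extended representation both
reduce to equation~\eqref{eq:key}. Its coefficients allow it to be
solved in linear time, and solving it preserves the error of a
normalized index. This proves the main result of~\cite{SE} by
elementary arithmetic, with one pair of algorithms for all $k$, and
removes the factor $\log n\log\log n$. Applied to polynomials, the same
ratios of Gaussian coefficients give the bound for the order by
Ferrers diagrams.

\end{document}
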